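\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\title{Subexponential-Time Algorithms for Densest $k$-Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Densest $k$-Subgraph asks for the $k$ vertices of an $n$-vertex graph that span the most edges. Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan showed in 2010 that the ratio $n^{1/4+\varepsilon}$ is attainable in polynomial time, and the ratio $n^{1/4-\varepsilon}$ in time $\exp(n^{O(\varepsilon)})$. We ask for the exact rate at which time buys accuracy. For every $1\le\gamma\le n^{1/4}$, we give a deterministic $O(\gamma)$-approximation for arbitrary graphs with runtime $\exp(O(n\gamma^{-4}\log^2(2\gamma)))$. In particular, the ratio $n^{1/4-\varepsilon}$ costs time $\exp(n^{4\varepsilon+o(1)})$. We also prove a matching lower bound for low-degree polynomials: there are instances with gap $\Omega(\gamma/\log\gamma)$ whose likelihood ratio stays bounded up to degree $n/\gamma^4$. Finally, we treat the detection of a planted $G(n^\kappa,n^{-b})$ inside $G(n,n^{-a})$. Throughout the conjecturally hard regime, we show that exhaustive search over small subsets and the low-degree lower bound meet at $\exp(n^{\delta^*})$, where $\delta^*=(b-\kappa a)/(1+b-\kappa-a)$.
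\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Dense Subgraph Problems}

Finding a small dense piece of a large graph is a basic task in both combinatorial optimization and statistical inference. It is a standard source of hardness for other approximation problems, and its conjectured average-case hardness has been used in cryptography \cite{ABW} and finance \cite{ABBG}.

Let $G=(V,E)$ be a simple graph on $n$ vertices. Write $e(U)$ for the number of edges inside $U\subseteq V$, and let $\opt_k(G)=\max_{|U|=k}e(U)$. We consider two models.

\begin{itemize}
\item \textbf{Worst-Case Model.} The graph $G$ and the integer $k$ are arbitrary. An algorithm has \emph{ratio} $\gamma$ if it always returns a $k$-set $U$ with $e(U)\ge\opt_k(G)/\gamma$. This is the Densest $k$-Subgraph problem.
\item \textbf{Planted Model.} Let $k=n^\kappa$, $p=n^{-a}$ and $q=n^{-b}$ for constants $\kappa,a,b\in(0,1)$. Under the null distribution $\QQ$, the graph is $G(n,p)$. Under the planted distribution $\PP$, each vertex joins a hidden set independently with probability $k/n$. Edges then appear independently, with probability $q$ inside the hidden set and $p$ elsewhere. A test achieves \emph{strong detection} if it errs with probability $o(1)$ under both distributions.
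\end{itemize}

\subsection{The Log-Density Threshold}

A greedy algorithm has ratio $O(n/k)$, and Feige, Kortsarz and Peleg \cite{FKP} obtained an exponent slightly below $1/3$ for all $k$. The best known polynomial-time guarantee in terms of $n$ is the following.

\begin{theorem}[\cite{BCCFV}]\label{thm:bccfv}
For every $\varepsilon>0$, Densest $k$-Subgraph has an algorithm with ratio $O(n^{1/4+\varepsilon})$ and runtime $n^{O(1/\varepsilon)}$.
\end{theorem}

This algorithm was designed by studying the planted model. There, detection takes polynomial time if $b<\kappa a$, which says that the planted graph has a larger \emph{log-density} (the logarithm of the average degree over that of the vertex count) than its host. Counting edges also succeeds if $4\kappa-2b>2-a$.

Theorem~\ref{thm:bccfv} is widely believed to be optimal. The evidence includes Sherali--Adams lower bounds \cite{BCGVZ,CM}, sum-of-squares lower bounds \cite{JPRX}, and lower bounds for polynomials of degree $n^{o(1)}$ \cite{DMW}. Under the Exponential Time Hypothesis, an almost polynomial ratio is ruled out \cite{Man}.

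\subsection{Beyond Polynomial Time}

With more time one can do better. Searching over all $\ell$-subsets gives ratio $O(k/\ell)$. Together with the greedy algorithm, this gives ratio $O(\gamma)$ in time $\exp(\tilde O(n/\gamma^2))$. See \cite{BGLMP} for moderately exponential algorithms, and \cite{FLP} for approximation schemes on graphs of polynomial degree.

The closest earlier result is again in \cite{BCCFV}. By guessing clusters of vertices in place of single vertices, they obtain ratio $n^{1/4-\varepsilon}$ in time $\exp(n^{O(\varepsilon)})$.\footnote{This is the form in which the result is announced. To our recollection, the explicit exponent in their analysis is $6\varepsilon$. Nothing below depends on that value.} They also single out a concrete barrier: distinguishing $G(n,n^{-1/2})$ from the same graph with a planted $G(\sqrt n,n^{-1/4-\varepsilon})$. In the other direction, \cite{JPRX} shows that for each $\varepsilon>0$ there is some $\delta>0$ such that degree-$n^\delta$ sum-of-squares has gap about $n^{1/4-\varepsilon}$. Lower bounds at polynomial degree are also known for related estimation and hypergraph problems \cite{SW,FS,HS}.

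These results suggest that the right runtime is $\exp(n^\delta)$ for some $\delta=\delta(\varepsilon)>0$. As far as we know, no algorithm has been matched by a lower bound on $\delta$, either for worst-case approximation or for the planted model with $q/p$ polynomially large.

\subsection{Our Contributions}

We identify the exponent in both models.

\begin{itemize}
\item \textbf{Algorithms.} On arbitrary graphs, we achieve ratio $O((n/\ell)^{1/4})$ in time $\exp(\tilde O(\ell))$ for every $\ell$. In the planted model, strong detection takes time $\exp(n^{\delta^*+o(1)})$ for an explicit $\delta^*$.
\item \textbf{Lower bounds.} We construct instances with gap $(n/\ell)^{1/4}$, up to a logarithmic factor, on which the degree-$\ell$ likelihood ratio is bounded. In the planted model, the conditional likelihood ratio is bounded at degree $n^\delta$ for every $\delta<\delta^*$.
\end{itemize}

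For the barrier instance of \cite{BCCFV}, the exponent is $\delta^*=4\varepsilon/(1+4\varepsilon)$. Our algorithmic results are unconditional. Our lower bounds are theorems about polynomials, and are only evidence about general algorithms.

The approach comes from the work of Ding, Kunisky, Wein and Bandeira on sparse PCA \cite{DKWB}. They search exhaustively over $\ell$-subsets of the unknown support, amplify the guess by a matrix--vector product and a threshold, and check the choice of $\ell$ against the low-degree likelihood ratio. For a $k$-sparse signal just below the spectral threshold, they find $\ell\approx k^2/n$. This already predicts our answer. A host graph of degree $n/k$ has only sparse $k$-subgraphs, and its spectrum hides a planted subgraph of degree $\sqrt{n/k}$. At $k=\sqrt{n\ell}$, this degree is $(n/\ell)^{1/4}$.

For an arbitrary graph there is no concentration to rely on, and one round of amplification is not enough. We therefore iterate two thresholding steps, which are versions of the ``backbone'' and ``hair'' steps of \cite{BCCFV}. The new ingredient is the potential
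\[
\Phi(S)=\frac{|S\cap H|}{\ell^{\alpha}|S|^{1-\alpha}},
\]
where $H$ is the unknown dense subgraph and $\alpha$ depends on $n$, $k$ and $\ell$. A correct guess has potential $1$. Unless a dense subgraph is exposed, each step multiplies $\Phi$ by a fixed factor, and this cannot continue for long.

For the lower bound, two kinds of statistics must be neutralized together: vertex degrees and rare small dense subgraphs. We do this by planting inside a random lift, where the cancellation of degree statistics survives arbitrary conditioning on the planted edges.

\subsection{Background on the Low-Degree Likelihood Ratio}

Let $L=d\PP/d\QQ$, and let $L^{\le D}$ be its orthogonal projection in $L^2(\QQ)$ onto the polynomials of degree at most $D$. By Cauchy--Schwarz,
\[
\|L^{\le D}\|=\max_{\deg g\le D}\frac{\EE_{\PP}[g]}{\sqrt{\EE_{\QQ}[g^2]}}.
\]
The low-degree method \cite{Hop,KWB} reads $\|L^{\le D}\|=O(1)$ as evidence that strong detection needs time $\exp(\tilde\Omega(D))$. This reading is a heuristic. It agrees with the best known algorithms for many natural noisy problems, but general formulations of it have counterexamples \cite{HW,BHJK}.

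Rare events can inflate $\|L^{\le D}\|$ without helping any test. Following \cite{COGHWZ,DMW}, we remove them by conditioning the planted distribution.

\paragraph{Organization.} Section~\ref{sec:results} states the algorithms and lower bounds. Section~\ref{sec:alg} analyzes the algorithms, and Section~\ref{sec:ldlr} bounds the likelihood ratios. Appendix~\ref{app} contains two standard tail bounds.

\paragraph{Notation.} We write $[t]=\{1,\dots,t\}$ and $\ee$ for the base of the natural logarithm. The number of neighbors of $v$ in $X$ is $\deg_X(v)$. We set $e(X,Y)=\sum_{v\in Y}\deg_X(v)$, so that $e(X,Y)=e(Y,X)$ and $e(X,X)=2e(X)$. The symbols $\tilde O$ and $\tilde\Omega$ hide powers of $\log n$.

\section{Main Results}\label{sec:results}

\subsection{The Worst-Case Model}

\begin{definition}\label{def:R}
For integers $2\le\ell<k<n$, define
\[
K=\frac k\ell,\qquad \alpha=\frac{\log(n/k)}{\log(n/\ell)}\in(0,1),\qquad
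R=K^{\alpha}=\Big(\frac nk\Big)^{1-\alpha}=\Big(\frac n\ell\Big)^{\alpha(1-\alpha)}.
\]
Thus $1<R\le(n/\ell)^{1/4}$, with equality on the right when $k^2=n\ell$.
\end{definition}

\paragraph{Approximation.} The algorithm generates a list of vertex sets and checks each of them for the following property.

\begin{definition}
Let $t\ge1$ be an integer. A nonempty set $S\subseteq V$ is \emph{$t$-sparse} if $e(S,T)\le t|S|$ for every $T\subseteq V$ with $|T|\le\min(|S|,k)$.
\end{definition}

The property can be tested greedily, and a failure yields a dense subgraph (Lemma~\ref{lem:extract}).

\begin{algo}[The search list $\sL(G,t)$]\label{alg:list}
\emph{Input:} a graph $G$ and integers $k,\ell,m,t$.
\begin{enumerate}
\item Let $Z$ consist of $k$ vertices of largest degree. Let $G^\circ$ be $G$ without the edges that meet $Z$.
\item For $X\subseteq V$ and $\theta\in[t]$, let $\Gamma_\theta(X)$ be the set of vertices with at least $\theta$ neighbors in $X$ in the graph $G^\circ$.
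\item Let $\sL_0$ consist of all nonempty sets of at most $\ell$ vertices.
\item For $i=0,\dots,m-1$, let $\sL_{i+1}$ consist of all nonempty sets of the form
\[
\Gamma_\theta(S)\quad\text{or}\quad S\cap\Gamma_\theta(J),\qquad\text{where } S\in\sL_i,\ \theta\in[t],\ J\subseteq V,\ |J|=\ell .
\]
\item Return $\sL(G,t)=\{V,Z\}\cup\sL_0\cup\dots\cup\sL_m$.
\end{enumerate}
\end{algo}

\begin{algo}[Densest $k$-Subgraph]\label{alg:main}
\emph{Input:} a graph $G$ and integers $k,\ell,m$.
\begin{enumerate}
\item Record a $k$-set containing the endpoints of some $\min(\lfloor k/2\rfloor,|E|)$ edges.
\item For each $t\in[n]$, do the following.
\begin{enumerate}
\item Set $G'\leftarrow G$ and $W\leftarrow\emptyset$.
\item While $|W|<k$ and some member of $\sL(G',t)$ is not $t$-sparse in $G'$: obtain a set $U$ from Lemma~\ref{lem:extract}, add it to $W$, and delete from $G'$ all edges inside $U$.
\item If $|W|<k$, pad $W$ arbitrarily. If $|W|>k$, repeatedly remove a vertex of minimum degree in $G[W]$. Record the resulting $k$-set.
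\end{enumerate}
\item Return the recorded set that spans the most edges of $G$.
\end{enumerate}
\end{algo}

\begin{theorem}[Worst-case approximation]\label{thm:main}
Let $2\le\ell<k<n$ and $m\ge1$ be integers. Algorithm~\ref{alg:main} runs in time $(\ee n/\ell)^{O(m\ell)}$ and has ratio at most $576\,R^{1+1/m}$.
\end{theorem}

\begin{corollary}[Time--approximation tradeoff]\label{cor:main}
For every $1\le\gamma\le n^{1/4}$, Densest $k$-Subgraph has a deterministic algorithm with ratio $O(\gamma)$ and runtime
\[
\exp\Big(O\Big(\frac{n}{\gamma^4}\log^2(2\gamma)\Big)\Big).
\]
The implied constants are absolute.
\end{corollary}

\begin{remark}
Taking $\gamma=n^{(1-\delta)/4}$ gives runtime $\exp(O(n^\delta\log^2n))$. Taking $\ell=2$ and $m=\lceil1/\varepsilon\rceil$ in Theorem~\ref{thm:main} recovers Theorem~\ref{thm:bccfv}. The family thus interpolates between the algorithm of \cite{BCCFV} and exhaustive search.
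\end{remark}

\paragraph{Low-degree likelihood.} Our hard instances are random lifts. A different testing problem about lifts was studied in \cite{KY}.

\begin{definition}[Planted lift model]\label{def:lift}
Let $n=kr$. Fix a loopless multigraph $B$ on $[k]$ and a distribution for a random set $H\subseteq E(B)$. The data consist of a permutation $\pi_f$ of $[r]$ for each edge $f=\{i,j\}$ of $B$, where $i<j$.
\begin{itemize}
\item Under $\QQ$, the permutations are independent and uniform.
\item Under $\PP$, draw $H$ and an independent uniform $x\in[r]^k$. Given these, the permutations are independent. For $f\in H$, $\pi_f$ is uniform subject to $\pi_f(x_i)=x_j$. The others are uniform.
\end{itemize}
The data define a simple graph $G$ on $[k]\times[r]$: join $(i,z)$ to $(j,\pi_f(z))$ for all $f$ and $z$, and merge repeated edges. Degree is measured in the variables $\one\{\pi_f(z)=z'\}$.
\end{definition}

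\begin{theorem}[Boundedness of the LDLR for lifts]\label{thm:lift}
Let $k$ exceed an absolute constant, let $2\le\ell<k$, and let $n$ be a multiple of $k$ with $k^2\le n\ell$. There is a planted lift model with the following properties.
\begin{itemize}
\item[(a)] Under $\QQ$, $\opt_k(G)\le82\,k\log(\ee n/k)$ with probability at least $1-(\ee n/k)^{-k}$.
\item[(b)] Under $\PP$, $\opt_k(G)\ge kR/200$ with probability $1$.
\item[(c)] $\|L^{\le\ell}\|^2\le2$.
\end{itemize}
\end{theorem}

\begin{remark}
By (a) and (b), an algorithm with ratio below a small constant times $R/\log(\ee n/k)$ would achieve strong detection. So Theorem~\ref{thm:main} is matched, up to logarithmic factors, for each $k\le\sqrt{n\ell}$ dividing $n$. For an integer $\gamma\ge2$, the choice $k=\gamma^2\ell$ and $n=\gamma^4\ell$ gives gap $\Omega(\gamma/\log\gamma)$ at degree $n/\gamma^4$, which matches Corollary~\ref{cor:main}. We do not claim that $R$ is the best ratio for each individual $k>\sqrt{n\ell}$.
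\end{remark}

\subsection{The Planted Model}

We work in the regime
\begin{equation}\label{eq:regime}
\kappa a<b<\min(\kappa,a),\qquad 4\kappa-2b<2-a .
\end{equation}
The condition $b<\min(\kappa,a)$ says that the planted graph has growing degree and is denser than its host. The other two conditions exclude the polynomial-time tests mentioned in the introduction. Define
\[
\delta^*=\frac{b-\kappa a}{(b-\kappa a)+(1-\kappa)(1-a)}=\frac{b-\kappa a}{1+b-\kappa-a},
\]
and for $0<\delta<b$ define
\[
c_{\PP}(\delta)=\frac{\kappa-\delta}{b-\delta},\qquad c_{\QQ}(\delta)=\frac{1-\delta}{a-\delta}.
\]
Both quantities exceed $1$. They are the critical edge-to-vertex ratios for subgraphs on $n^\delta$ vertices, in the planted graph and in the host respectively. Expanding gives
\[
(1-\delta)(b-\delta)-(\kappa-\delta)(a-\delta)=(1+b-\kappa-a)(\delta^*-\delta).
\]
The left side is negative at $\delta=b$, so $0<\delta^*<b$. Moreover,
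\begin{equation}\label{eq:cross}
c_{\PP}(\delta)<c_{\QQ}(\delta)\ \text{ for }\delta<\delta^*,\qquad c_{\PP}(\delta)>c_{\QQ}(\delta)\ \text{ for }\delta>\delta^*.
\end{equation}

\paragraph{Detection.} Here a single round of search suffices.

\begin{algo}[Detection in the planted model]\label{alg:detect}
\emph{Input:} a graph $G$ and constants $\delta\in(\delta^*,b)$ and $c\in(c_{\QQ}(\delta),c_{\PP}(\delta))$. Answer ``planted'' if some nonempty set $S$ with $|S|\le n^\delta$ has $e(S)\ge c|S|$. Otherwise answer ``null.''
\end{algo}

\begin{theorem}[Planted detection]\label{thm:detect}
Under \eqref{eq:regime}, Algorithm~\ref{alg:detect} achieves strong detection in time $\exp(O(n^\delta\log n))$.
\end{theorem}

This theorem follows quickly from an extremal result of Janzer, Sudakov and Tomon \cite{JST}.

\paragraph{Low-degree likelihood.} The next result extends the detection lower bound of \cite{DMW} for graphs from degree $n^{o(1)}$ to the optimal exponent. Degree is now measured in the entries of the adjacency matrix.

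\begin{theorem}[Boundedness of the LDLR for the planted model]\label{thm:pds}
Assume \eqref{eq:regime} and fix $0<\delta<\delta^*$. There is a distribution $\PP'$, obtained from $\PP$ by conditioning on an event of probability $1-o(1)$, such that $L=d\PP'/d\QQ$ satisfies $\|L^{\le n^\delta}\|^2=1+o(1)$.
\end{theorem}

\section{Proofs for Subexponential-Time Algorithms}\label{sec:alg}

\subsection{The Worst-Case Model}

\begin{lemma}[Extraction]\label{lem:extract}
One can decide in polynomial time whether $S$ is $t$-sparse. If it is not, one can find a set $U$ with $|U|\le2k$ and $e(U)>t|U|/4$.
\end{lemma}

\begin{proof}
Let $j=\min(|S|,k)$, and let $T$ consist of $j$ vertices with the largest values of $\deg_S$. Then $S$ is $t$-sparse exactly when $e(S,T)\le t|S|$. Suppose this fails, and let $S'$ consist of $j$ vertices of $S$ with the largest values of $\deg_T$. Then
\[
e(S',T)\ge\frac j{|S|}\,e(S,T)>tj .
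\]
The set $U=S'\cup T$ has at most $2j$ vertices and more than $tj/2$ edges.
\end{proof}

The heart of the analysis is that a list without violations bounds the optimum. Put $\Lambda=R^{1+1/m}$.

\begin{lemma}[Certificate]\label{lem:cert}
If every member of $\sL(G,t)$ is $t$-sparse in $G$, then $\opt_k(G)\le6tk\Lambda$.
\end{lemma}

\begin{proof}
Suppose instead that some $k$-set $U$ has $e(U)>6tk\Lambda$. Let $d=\lfloor2t\Lambda\rfloor+1$, so that $2t\Lambda<d\le3t\Lambda$.

\paragraph{Preliminary reductions.}
Let $J$ be a uniformly random $\ell$-subset of $U$. It lies in $\sL_0$, so $e(J,J)\le t\ell$. Since $\ell\ge2$,
\[
t\ell\ge\EE\,e(J,J)=2e(U)\frac{\ell(\ell-1)}{k(k-1)}\ge\frac{e(U)}{K^2}.
\]
Thus $e(U)\le tkK$. It follows that $K>6\Lambda$, and hence
\begin{equation}\label{eq:dK}
d\le tK/2 .
\end{equation}

Since $V$ is $t$-sparse, the degrees in $Z$ sum to at most $tn$. Every vertex outside $Z$ therefore has degree at most $tn/k$, and so $G^\circ$ has maximum degree at most $tn/k$.

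Since $Z$ is $t$-sparse, at most $e(Z,U)\le tk$ edges inside $U$ meet $Z$. Hence $G^\circ[U]$ has more than $5tk\Lambda\ge dk$ edges. Repeatedly removing vertices of degree less than $d$ leaves a nonempty set $H\subseteq U$ such that $G^\circ[H]$ has minimum degree at least $d$.

From now on, all degrees and edge counts refer to $G^\circ$. Deleting edges preserves $t$-sparsity. Since $e(H,H)\ge d|H|>t|H|$, the set $H$ is not in $\sL_0$, and so $|H|>\ell$.

\paragraph{The potential.}
For nonempty $S$, let $\Phi(S)=|S\cap H|/(\ell^\alpha|S|^{1-\alpha})$. Using $|S|\ge|S\cap H|$ and $|H|\le k$, we have
\begin{equation}\label{eq:cap}
\Phi(S)\le K^\alpha=R .
\end{equation}

We use one averaging principle. Let $S'$ be a random set with $\EE|S'\cap H|\ge x>0$ and $\EE|S'|\le y$. Then some nonempty outcome satisfies
\begin{equation}\label{eq:avg}
\Phi(S')\ge\frac{x}{\ell^\alpha y^{1-\alpha}} .
\end{equation}
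To see this, let $\phi$ be the largest potential of a nonempty outcome. Every outcome has $|S'\cap H|\le\phi\ell^\alpha|S'|^{1-\alpha}$. Now take expectations and apply Jensen's inequality.

We claim that if $i<m$ and $S\in\sL_i$ has $\Phi(S)\ge1$, then some $S'\in\sL_{i+1}$ has
\begin{equation}\label{eq:grow}
\Phi(S')\ge\frac{d}{2tR}\,\Phi(S).
\end{equation}
Write $s=|S|$ and $h=|S\cap H|$, and let $\theta$ be uniform in $[t]$. For every vertex $v$ and every fixed set $X$,
\[
\Pr[v\in\Gamma_\theta(X)]=\frac{\min(\deg_X(v),t)}{t}.
\]

\paragraph{Small sets: $s\le k$.}
Take $S'=\Gamma_\theta(S)$. By the bound on the maximum degree,
\[
\EE|S'|\le\frac{e(S,V)}t\le\frac{sn}{k}.
\]
Since $\Phi(S)\ge1$ and $s\le k$, we have $h\ge s(\ell/s)^\alpha\ge s/R$. As $d\ge2tR$, this gives $ts\le dh/2$.

Let $Y=\{v:\deg_S(v)>t\}$. Then $|Y|<s$, because any $s$ vertices of $Y$ would violate the $t$-sparsity of $S$. Applying $t$-sparsity to $Y$ itself gives $e(S,Y)\le ts\le dh/2$. On the other hand $e(S,H)\ge dh$, because each vertex of $S\cap H$ has at least $d$ neighbors in $H$. Therefore
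\[
\EE|S'\cap H|\ge\frac{e(S,H\setminus Y)}{t}\ge\frac{dh}{2t}.
\]
Since $(n/k)^{1-\alpha}=R$, the bound \eqref{eq:avg} gives \eqref{eq:grow}.

\paragraph{Large sets: $s>k$.}
Let $J$ be a uniformly random $\ell$-subset of $U$, independent of $\theta$, and take $S'=S\cap\Gamma_\theta(J)$. Since $|U|=k<s$, the $t$-sparsity of $S$ gives
\[
\EE|S'|\le\frac{\EE\,e(S,J)}{t}=\frac{e(S,U)}{tK}\le\frac sK .
\]
For $v\in S\cap H$, fix $d$ neighbors of $v$ in $H$, and let $X$ be the number of them that lie in $J$. Then $\mu=\EE X=d/K$ is at most $t/2$ by \eqref{eq:dK}, and $\EE[X(X-1)]\le\mu^2$. Every integer $X\ge0$ satisfies $\min(X,t)\ge X-X(X-1)/t$. Hence
\[
\Pr[v\in S']\ge\frac{\mu-\mu^2/t}{t}\ge\frac{d}{2tK},\qquad\text{and so}\qquad \EE|S'\cap H|\ge\frac{dh}{2tK}.
\]
Since $K^{1-\alpha}/K=1/R$, the bound \eqref{eq:avg} again gives \eqref{eq:grow}.

\paragraph{Final steps.}
Any $\ell$-subset of $H$ lies in $\sL_0$ and has potential $1$. Since $d/(2tR)>R^{1/m}>1$, we may apply \eqref{eq:grow} $m$ times. This produces a set of potential greater than $R$, contradicting \eqref{eq:cap}.
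\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=(\ee n/\ell)^\ell$, and note that $M\ge\ee n$. We have $|\sL_0|\le M$ and
\[
|\sL_{i+1}|\le t(M+1)|\sL_i|\le M^3|\sL_i|.
\]
Each pass through the while loop deletes an edge, so there are at most $n^2$ passes for each $t$. The runtime is therefore $M^{O(m)}$.

The rest is the repeated extraction argument used in \cite{FKP,BCCFV}. Write $\opt=\opt_k(G)$. If $\opt<12k\Lambda$, then the set from Step~1 spans at least $\min(k/3,\opt)\ge\opt/(36\Lambda)$ edges. Otherwise consider
\[
t=\Big\lfloor\frac{\opt}{12k\Lambda}\Big\rfloor\in[n],\qquad\text{which satisfies}\qquad t\ge\frac{\opt}{24k\Lambda}.
\]

Suppose the loop for this $t$ ends with $|W|<k$. Lemma~\ref{lem:cert} gives $\opt_k(G')\le6tk\Lambda\le\opt/2$. So at least $\opt/2$ edges were deleted, and all of them lie inside $W$.

Suppose instead that it ends with $w=|W|\ge k$. Then $w<3k$. The extracted sets cover $W$, and their edges were counted disjointly, so $W$ spans at least $tw/4$ edges of $G$. Removing a vertex of minimum degree from a graph on $i$ vertices keeps at least a $1-2/i$ fraction of the edges. The recorded set therefore spans at least
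\[
\frac{tw}{4}\cdot\frac{k(k-1)}{w(w-1)}\ge\frac{tk^2}{8w}\ge\frac{tk}{24}\ge\frac{\opt}{576\Lambda}
\]
edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume $2\le k<n$. Take $\ell=\max(2,\lceil n/\gamma^4\rceil)\le2n/\gamma^4$ and $m=\lceil\log_2(2\gamma)\rceil$. If $k\le\ell$, try all $k$-sets, of which there are at most $(\ee n/\ell)^\ell$. Otherwise apply Theorem~\ref{thm:main}. Since $R\le\gamma$, we have $R^{1+1/m}\le2\gamma$. In both cases the runtime follows from $\log(\ee n/\ell)\le1+4\log\gamma$.
\end{proof}

\subsection{The Planted Model}

We use the following theorem, which resolved a conjecture of Feige and Wagner.

\begin{theorem}[{\cite[Theorem 1.2]{JST}}]\label{thm:jst}
For every real $c>1$ there is a constant $C$ such that the following holds for all sufficiently large $d$. If a graph on $N$ vertices has average degree at least $d$, where $d\le N^{(c-1)/c}$, then it has a nonempty set $S$ with $e(S)\ge c|S|$ and $|S|\le Nd^{-c/(c-1)}(\log d)^C$.
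\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
The runtime is that of enumerating all sets of size at most $n^\delta$. Since $c>c_{\QQ}(\delta)$, Lemma~\ref{lem:first} with $(\nu,\beta)=(1,a)$ shows that the test errs with probability $o(1)$ under $\QQ$.

Under $\PP$, with probability $1-o(1)$ the hidden set has $N=(1+o(1))k$ vertices and average degree at least $kq/2$. This follows from Chebyshev's inequality, since $k$ and $k^2q$ tend to infinity. By continuity, choose $\delta'\in(0,\delta)$ with $c<c_{\PP}(\delta')$, and set
\[
d=n^{(\kappa-\delta')(c-1)/c}.
\]
The inequality $c(b-\delta')<\kappa-\delta'$ rearranges to $(\kappa-\delta')(c-1)/c<\kappa-b$. So $d\le kq/2$ for large $n$. Also $d\to\infty$, and $d\le N^{(c-1)/c}$ because $\delta'>0$. Theorem~\ref{thm:jst} now gives a nonempty set $S$ with $e(S)\ge c|S|$ and $|S|\le n^{\delta'+o(1)}\le n^\delta$.
\end{proof}

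\section{Proofs for Low-Degree Likelihood Ratio Bounds}\label{sec:ldlr}

\subsection{Low-Degree Likelihood Ratio for Lifts}

For a set $F$ of edges, let $v(F)$ be the number of vertices that it covers. Call $F$ \emph{leafless} if each of these vertices lies in at least two edges of $F$. A leafless set has $|F|\ge v(F)$.

\begin{lemma}\label{lem:formula}
In any planted lift model with $r\ge2$,
\[
\|L^{\le D}\|^2\le1+\sum_{\substack{F\subseteq E(B)\ \mathrm{leafless}\\1\le|F|\le D}}\Pr[F\subseteq H]^2\;r^{|F|-v(F)} .
\]
\end{lemma}

\begin{proof}
For $f=\{i,j\}$ with $i<j$, let $\psi_f^x=r\one\{\pi_f(x_i)=x_j\}-1$. This has mean zero under $\QQ$. Given $x$ and $H$, the likelihood ratio is $\prod_{f\in H}(1+\psi_f^x)$. Since $x$ and $H$ are independent,
\[
L=\sum_{F\subseteq E(B)}\Pr[F\subseteq H]\,L_F,\qquad\text{where}\qquad L_F=\EE_x\prod_{f\in F}\psi_f^x .
\]
The function $L_F$ depends only on $(\pi_f)_{f\in F}$, and averages to zero over any one of these permutations. So the $L_F$ are pairwise orthogonal. If $|F|>D$, then $L_F$ is also orthogonal to every monomial of degree at most $D$. Hence
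\[
\|L^{\le D}\|^2\le\sum_{|F|\le D}\Pr[F\subseteq H]^2\,\|L_F\|^2 .
\]

Let $x'$ be an independent copy of $x$. Set $\varphi_i=1$ if $x_i=x_i'$, and $\varphi_i=-1/(r-1)$ otherwise. The expectation $\EE_{\QQ}[\psi_f^x\psi_f^{x'}]$ equals $r-1$, $-1$ or $1/(r-1)$, according as $x$ and $x'$ agree at both, one or neither of the endpoints of $f$. In every case it equals $(r-1)\varphi_i\varphi_j$. The $\varphi_i$ are independent, so
\[
\|L_F\|^2=(r-1)^{|F|}\prod_{i\in[k]}\EE\big[\varphi_i^{\deg_F(i)}\big].
\]
Finally, $\EE\varphi_i=0$, $\EE\varphi_i^2=1/(r-1)$ and $|\varphi_i|\le1$. So $\|L_F\|^2$ vanishes unless $F$ is leafless, in which case it is at most $(r-1)^{|F|-v(F)}\le r^{|F|-v(F)}$.
\end{proof}

\subsection{Choice of the Base Graph}

Take the parameters of Theorem~\ref{thm:lift}, and let $r=n/k$. The hypothesis $k^2\le n\ell$ says that $r\ge K>1$. Therefore
\[
r\ge2,\qquad \alpha\ge\tfrac12,\qquad r=K^{\alpha/(1-\alpha)} .
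\]
Set
\[
d=R/100,\qquad \eta=d/r\le1,\qquad \lambda=\log(\ee r),\qquad w=\min(k,r),\qquad j=\lceil k/w\rceil .
\]

Given $B$, let $H_0$ contain each edge of $B$ independently with probability $\eta$. Let $\sE$ be the event that both of the following hold.
\begin{itemize}
\item[(i)] For each $v\le\ell$, every $v$ vertices span at most $v/(1-\alpha)$ edges of $H_0$.
\item[(ii)] The edges of $H_0$ join at least $kd/2$ distinct pairs of vertices.
\end{itemize}
Let $N_B(v,y)$ be the number of sets $F\subseteq E(B)$ with $v(F)=v$ and $|F|=y$. Define
\[
\Sigma(B)=\sum_{\substack{2\le v\le y\le\ell\\ y\le v/(1-\alpha)}}N_B(v,y)\,\eta^{2y}\,r^{y-v}.
\]

\begin{lemma}\label{lem:base}
For sufficiently large $k$, there is a loopless multigraph $B$ on $[k]$ such that:
\begin{enumerate}
\item $\Pr[\sE]\ge1/2$;
\item $\Sigma(B)\le1/4$;
\item every set of at most $2j$ vertices spans at most $40\lambda kr/w^2$ edges of $B$.
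\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ have $n=kr$ edges, each an independent uniformly random pair. A given edge falls inside a given $v$-set with probability at most $v^2/k^2$. Note that $n\eta=kd$.

\paragraph{The event $\sE$.}
We first bound the failure probability over both $B$ and $H_0$. Fix $2\le v\le\ell$, and let $y=\lfloor v/(1-\alpha)\rfloor+1\ge v$. Since $R\le(k/v)^\alpha$, we have $dv/k\le(v/k)^{1-\alpha}/100$. The probability that some $v$-set spans at least $y$ edges of $H_0$ is at most
\[
\binom kv\binom ny\Big(\frac{\eta v^2}{k^2}\Big)^y
\le\Big(\frac{\ee k}v\Big)^v\Big(\frac{\ee dv}{k}\Big)^y
\le\Big(\frac{\ee k}v\Big)^v\Big(\frac{\ee}{100}\Big)^y\Big(\frac vk\Big)^{(1-\alpha)y}
\le\Big(\frac{\ee^2}{100}\Big)^v .
\]
Summing over $v\ge2$ shows that (i) fails with probability at most $0.01$.

The size of $H_0$ is binomial with mean $kd\ge k/100$. For large $k$, it is below $3kd/4$ with probability at most $0.01$. The expected number of parallel pairs of edges in $H_0$ is
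\[
\binom n2\eta^2\Big/\binom k2\le2d^2 .
\]
As $R\le k$, this number exceeds $kd/4$ with probability at most $8d/k\le0.08$. The number of distinct pairs joined by $H_0$ is at least $|H_0|$ minus the number of parallel pairs. So (ii) fails with probability at most $0.09$, and $\sE$ fails with probability at most $0.1$. By Markov's inequality, property 1 fails for $B$ with probability at most $0.2$.

\paragraph{The sum $\Sigma(B)$.}
For $y\ge v$,
\[
\EE N_B(v,y)\le\binom kv\binom ny\Big(\frac vk\Big)^{2y}\le\Big(\frac{\ee k}v\Big)^v\Big(\frac{\ee rv}k\Big)^y .
\]
Using $v/k\le1/K$ and $d=K^\alpha/100$, the expected $(v,y)$ term of $\Sigma(B)$ is at most
\[
\ee^{2y}d^{2y}r^{-v}\Big(\frac vk\Big)^{y-v}
\le\Big(\frac{\ee}{100}\Big)^{2y}K^{2\alpha y-\frac{\alpha v}{1-\alpha}-(y-v)}
=\Big(\frac{\ee}{100}\Big)^{2y}K^{(2\alpha-1)\left(y-\frac v{1-\alpha}\right)} .
\]
The last exponent is nonpositive, because $\alpha\ge1/2$ and $y\le v/(1-\alpha)$. Hence
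\[
\EE\,\Sigma(B)\le\sum_{y\ge2}y\Big(\frac{\ee}{100}\Big)^{2y}<10^{-3},
\]
and property 2 fails with probability at most $0.01$.

\paragraph{Small sets of $B$.}
Let $\mu=kr/w^2$, so that $\mu\ge k/w\ge1$ and $j\le2k/w\le2\mu$. It suffices to check the sets of size $\min(2j,k)$. There are at most $(\ee r)^{2j}\le\exp(4\lambda\mu)$ of them. Each spans a binomial number of edges with mean at most $n(2j/k)^2\le16\mu$. By Lemma~\ref{lem:chernoff} and $\lambda\ge1+\log2$, property 3 fails with probability at most
\[
\exp(4\lambda\mu+32\mu-40\lambda\mu)<0.01 .
\]
The three failure probabilities sum to less than $1$, so a suitable $B$ exists.
\end{proof}

\subsection{The Worst-Case Model}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Take $B$ from Lemma~\ref{lem:base}, and let $H$ be distributed as $H_0$ conditioned on $\sE$.

(a) Fix a $k$-set $U\subseteq[k]\times[r]$, and let $u_i=|U\cap(\{i\}\times[r])|$. The vector $u/w$ lies in $[0,1]^k$ and has coordinate sum at most $j$. It is therefore a convex combination of indicator vectors of sets of size at most $j$. Draw $I$ and $I'$ independently from this combination. By property 3,
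\[
\sum_{\{i,i'\}\in E(B)}u_iu_{i'}\le w^2\,\EE\,\big|\{f\in E(B):f\subseteq I\cup I'\}\big|\le40\lambda kr .
\]
Under $\QQ$, the number of edges inside $U$ that come from $f=\{i,i'\}$ is hypergeometric with mean $u_iu_{i'}/r$. These counts are independent, and their total mean is at most $40\lambda k$. Lemma~\ref{lem:chernoff} gives $\QQ[e(U)\ge82\lambda k]\le\exp(-2\lambda k)$. A union bound over the $\binom nk\le\exp(\lambda k)$ choices of $U$ proves (a).

(b) By (ii), the $k$-set $\{(i,x_i):i\in[k]\}$ spans at least $kd/2=kR/200$ edges.

(c) Let $F$ be leafless with $1\le|F|\le\ell$, so that $2\le v(F)\le|F|\le\ell$. If $|F|>v(F)/(1-\alpha)$, then $\Pr[F\subseteq H]=0$ by (i). Otherwise
\[
\Pr[F\subseteq H]\le\frac{\eta^{|F|}}{\Pr[\sE]}\le2\eta^{|F|}.
\]
Lemma~\ref{lem:formula} now gives $\|L^{\le\ell}\|^2\le1+4\Sigma(B)\le2$.
\end{proof}

\subsection{The Planted Model}

\begin{proof}[Proof of Theorem~\ref{thm:pds}]
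By \eqref{eq:cross}, we may fix $c$ with $c_{\PP}(\delta)<c<c_{\QQ}(\delta)$. Generate $\PP$ as the union of $G(n,p)$ and an independent graph $H$ on the hidden set, with edge probability $(q-p)/(1-p)\le q$.

Let $\sE$ be the event that, for all $1\le v\le2n^\delta$, every $v$ vertices of $H$ span fewer than $cv$ edges of $H$. Since $c>c_{\PP}(\delta)$, Lemma~\ref{lem:first} with $(\nu,\beta)=(\kappa,b)$ gives $\Pr[\sE]=1-o(1)$. Let $\PP'$ be the law of $G$ given $\sE$.

For a set $F$ of vertex pairs, let $\chi_F=\prod_{f\in F}(G_f-p)/\sqrt{p(1-p)}$, where $G_f$ indicates that $f$ is an edge. The functions $\chi_F$ with $|F|\le D$ form an orthonormal basis of the degree-$D$ polynomials under $\QQ$. Also
\[
\EE[\chi_F\mid H]=\Big(\frac{1-p}p\Big)^{|F|/2}\one\{F\subseteq H\}.
\]
Therefore
\[
\|L^{\le n^\delta}\|^2\le1+\sum_{1\le|F|\le n^\delta}p^{-|F|}\Pr[F\subseteq H\mid\sE]^2 .
\]

Consider a term with $v=v(F)$ and $y=|F|$. Then $v\le2y\le2n^\delta$, so the term vanishes unless $y<cv$. In all cases
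\[
\Pr[F\subseteq H\mid\sE]\le\frac{(k/n)^vq^y}{\Pr[\sE]} .
\]
Since $y\ge v/2$, there are at most $(\ee n/v)^v(\ee v)^y$ sets $F$ with these parameters. Their total contribution is at most $T(v,y)/\Pr[\sE]^2$, where
\[
T(v,y)=\Big(\frac{\ee k^2}{nv}\Big)^v\Big(\frac{\ee vq^2}{p}\Big)^y .
\]

The function $\log T(v,y)$ is affine in $y$, so it suffices to bound it at the two ends of $[v/2,cv]$. Below, $C$ depends only on $c$. At the lower end,
\[
T(v,v/2)\le\big(Cn^{2\kappa-1-b+a/2}\big)^v ,
\]
and the exponent is negative by \eqref{eq:regime}. At the upper end, $c>1$ and $v\le2n^\delta$ give
\[
T(v,cv)\le\big(Cn^{\zeta}\big)^v,\qquad
\zeta=2\big[(\kappa-\delta)-c(b-\delta)\big]-\big[(1-\delta)-c(a-\delta)\big].
\]
The first bracket is negative because $c>c_{\PP}(\delta)$, and the second is positive because $c<c_{\QQ}(\delta)$. So $\zeta<0$.

Thus there is a constant $\xi>0$ with $T(v,y)\le(Cn^{-\xi})^v$ for all contributing pairs $(v,y)$. We conclude that
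\[
1\le\|L^{\le n^\delta}\|^2\le1+\frac1{\Pr[\sE]^2}\sum_{v\ge2}cv\,(Cn^{-\xi})^v=1+o(1).\qedhere
\]
\end{proof}

\appendix

\section{Tail Bounds}\label{app}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $X$ be a sum of independent binomial or hypergeometric random variables, with $\EE X\le\mu$. Then $\Pr[X\ge z]\le\exp(2\mu-z)$.
\end{lemma}

\begin{proof}
Each summand $Y$ satisfies $\EE\binom Ys\le(\EE Y)^s/s!$ for all $s\ge0$. Hence
\[
\EE\,\ee^Y=\sum_{s\ge0}(\ee-1)^s\,\EE\binom Ys\le\exp(2\,\EE Y).
\]
Multiply over the summands and apply Markov's inequality.
\end{proof}

\begin{lemma}[No small dense subgraphs]\label{lem:first}
Fix constants $0<\nu\le1$, $0<\delta<\beta$ and $c>1$ with $\nu-\delta<c(\beta-\delta)$. Keep each vertex of $[n]$ independently with probability $n^{\nu-1}$, and join each kept pair independently with probability at most $n^{-\beta}$. With probability $1-o(1)$, for all $1\le v\le2n^\delta$, every $v$ kept vertices span fewer than $cv$ edges.
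\end{lemma}

\begin{proof}
Let $y=\lceil cv\rceil$. For large $n$ we have $\ee vn^{-\beta}\le1$. The expected number of violating $v$-sets is therefore at most
\[
\binom nv n^{(\nu-1)v}\binom{\binom v2}{y}n^{-\beta y}
\le\Big(\frac{\ee n^\nu}{v}\Big)^v\big(\ee vn^{-\beta}\big)^{cv}
\le\big(Cn^{\nu-\delta-c(\beta-\delta)}\big)^v,
\]
where $C$ depends only on $c$. The exponent of $n$ is negative, so the sum over $v\ge1$ is $o(1)$.
\end{proof}

\end{document}
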